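\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bC{\mathbb C}
\def\bP{\mathbb P}\def\bA{\mathbb A}\def\Gm{\mathbb G_m}
\def\cC{\mathscr C}\def\cO{\mathscr O}\def\cK{\mathscr K}\def\cS{\mathscr S}
\def\Sch{\mathsf{Sch}}\def\Pl{\mathsf{Pl}}\def\sH{\mathsf H}
\def\ch{\mathsf{ch}}\def\td{\mathsf{td}}\def\rk{\mathsf{rk}}\def\cl{\mathsf{cl}}
\def\Hom{\mathsf{Hom}}\def\Spec{\mathsf{Spec}}\def\BGL{\mathsf{BGL}}
\def\pr{\mathsf{pr}}\def\id{\mathrm{id}}
\def\G{\Gamma}\def\ep{\epsilon}\def\one{\mathbf 1}
\def\ssm{\smallsetminus}\def\lra{\longrightarrow}\def\tX{\widetilde X}

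\title{Riemann-Roch theorems from the projective bundle formula alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Asakura and Sato proved the Riemann-Roch theorems, with and without denominators, for higher $K$-groups of regular schemes and a Zariski cohomology theory having a projective bundle formula and push-forward maps. We remove both the regularity and the push-forward axiom. Every theory with a projective bundle formula receives a canonical map, bijective on the base scheme, from a cohomology which has push-forward maps for all projective local complete intersection morphisms and satisfies both Riemann-Roch theorems. On a category stable under blow-ups, the given theory has push-forward maps if and only if it satisfies the blow-up formula, and they are then unique. An example shows that they need not exist.
\end{abstract}

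\section{Introduction}
Grothendieck's Riemann-Roch theorem computes the Chern character of a direct image. For a closed immersion, Jouanolou \cite{J} refined it to an integral formula for Chern classes, the Riemann-Roch theorem without denominators. Gillet \cite{Gi} carried both results over to higher $K$-groups, for cohomology theories with homotopy invariance and purity. Within homotopy invariant theories, see D\'eglise \cite{De} for regular schemes and Navarro \cite{N1}, \cite{N2} for singular ones.

Asakura and Sato \cite[Theorem 1.1]{AS} dispensed with homotopy invariance and purity. They assume a first Chern class, a projective bundle formula, and push-forward maps for closed immersions of simplicial schemes. Their schemes must be regular, and the theory must be defined on the relevant deformation space. Since then Annala, Hoyois and Iwasa \cite{AI2}, \cite{AHI} have developed motivic spectra without homotopy invariance. Tang \cite{T2} has constructed Gysin maps for theories which satisfy blow-up excision, and Zhang \cite{Zh} has constructed six operations for the Nisnevich version of these spectra. For related Riemann-Roch results see \cite{An}, which treats $K_0$, and \cite{T1}, which treats syntomic cohomology.

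Here we assume only the first Chern class and the projective bundle formula, in the Zariski topology. Push-forward maps, blow-up excision, Nisnevich descent and regularity are not among the hypotheses.

\subsection{Setting and results}\label{sect1.1}
Fix a noetherian scheme $S$, and write $\Sch$ for the category of separated $S$-schemes of finite type. Following \cite{BHSV}, we call an object {\it plain} if it is covered by open subschemes isomorphic to open subschemes of affine spaces $\bA^n_S$. The plain schemes form a full subcategory $\Pl$. Throughout, $\cC$ is a full subcategory of $\Sch$ such that
\begin{enumerate}
\item[($*$)] {\it $\cC$ contains $\Pl$ and is stable under open subschemes and projective bundles.}
\end{enumerate}
An {\it oriented theory} on $\cC$ is a family $\G(*)=\{\G(n)\}_{n\in\bZ}$ of objects of $D(\cC_{\mathsf{Zar}})$, with a unital, associative and commutative product in the derived category, subject to two axioms.
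\begin{enumerate}
\item[(1)] {\it There is a given morphism $\Gm[-1]\to\G(1)$, and hence a first Chern class.}
\item[(2)] {\it For a vector bundle $V$ of rank $r\ge1$ over $X\in\cC$, the cohomology of $\bP(V)$ is free over that of $X$ on $1,\xi,\dots,\xi^{r-1}$, where $\xi=c_1(\cO(1))$.}
\end{enumerate}
These are axioms (1) and (2) of \cite[Definition 2.5]{AS}. We put $H_Z(X)=\bigoplus_{a,n}H^a_Z(X,\G(n))$. A morphism $f:Y\to X$ is {\it regular projective} if it is a regular closed immersion $Y\to P$ of pure codimension followed by a projective bundle $P\to X$. Its virtual tangent bundle is denoted by $T_f$. The other terms used below are defined in \S\ref{sect2}.

\begin{thm}[\S\S\ref{sect5}--\ref{sect9}]\label{thmA}
Let $\G(*)$ be an oriented theory on $\cC$. There is a cohomology with supports $\sH$ on all of $\Sch$, depending only on $\G(*)|_{\Pl}$, with Chern classes $c_n:K_j^Z(X)\to\sH^{2n-j,n}_Z(X)$ for $j\ge0$, and a natural multiplicative map
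\[ \ep:\sH_Z(X)\lra H_Z(X)\qquad(X\in\cC) \]
which preserves Chern classes and is bijective for plain $X$. It has the following properties.
\begin{enumerate}
\item[\rm(1)] $\sH$ satisfies the projective bundle formula and the blow-up formula. It has push-forward maps $f_!$ for all regular projective morphisms in $\Sch$, satisfying transitivity, the projection formula and Tor-independent base change.
\item[\rm(2)] For a regular projective morphism $f:Y\to X$ in $\Sch$ and $\alpha\in K_j(Y)$,
\begin{equation}\label{GRR}
\ch(f_*\alpha)=f_!\big(\ch(\alpha)\cdot\td(T_f)\big)\quad\text{in }\ \prod_{n}\sH^{2n-j,n}_{f(Y)}(X)\otimes\bQ.
\end{equation}
\item[\rm(3)] If $f$ is a regular closed immersion of codimension $r\ge1$ with normal bundle $N$, then for $n\ge1$
\begin{equation}\label{RRwd}
c_n(f_*\alpha)=f_!\,P_{n-r,r}(\alpha;N)\quad\text{in }\ \sH^{2n-j,n}_Y(X),
\end{equation}
where $P_{n-r,r}$ is Jouanolou's polynomial, recalled in \S\ref{sect7}.
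\end{enumerate}
\end{thm}

One may take the target $X$ of $f$ as the base $S$. Then $X$ is plain, so \eqref{GRR} and \eqref{RRwd} are identities in the given cohomology of $X$. The theory need not even be defined on $Y$.

The idea of the proof is as follows. For closed immersions which look locally like $\bA^{n-r}\subset\bA^n$, axiom (2) forces the blow-up formula, and this yields canonical push-forward maps. The main point (Proposition \ref{density}) is that every regular closed immersion can be resolved, Zariski locally, by immersions of this kind. Thus push-forward maps, and all identities between them, extend uniquely to the left Kan extension of $\G(*)|_\Pl$. A stabilization along $\bP^1$ then restores the projective bundle formula.

\subsection{Theories with push-forward maps}
A {\it Gysin structure} is a system of push-forward maps on cohomology groups with supports, for regular closed immersions of ordinary schemes, with the four usual properties (Definition \ref{defG}). Every admissible theory in the sense of \cite{AS} has one.

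\begin{thm}[\S\ref{sect9}]\label{thmB}
Suppose that $H$ has a Gysin structure, and let $f:Y\to X$ be a regular projective morphism in $\cC$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] The Gysin structure is coherent {\rm(}Definition \ref{defcoh}{\rm)}.
\item[\rm(b)] $X$ has an ample family of line bundles, and for some factorization $Y\to P\to X$ the blow-up of $P\times\bP^1$ along $Y\times\infty$ lies in $\cC$.
\end{enumerate}
Then $\ep f_!=f_!\ep$. In particular, Theorem \ref{thmA}\,{\rm(2), (3)} hold for $f$ with $H$ in place of $\sH$.
\end{thm}

Case (b) with $X$ and $Y$ regular is \cite[Theorem 1.1]{AS}; see Remark \ref{remAS}. We say that $\cC$ is {\it stable under blow-ups} if it contains the blow-up of every regular closed immersion between its objects.

\begin{thm}[\S\ref{sect9}]\label{thmC}
Assume that $\cC$ is stable under blow-ups. Then $H$ has a Gysin structure if and only if it satisfies the blow-up formula. In that case the Gysin structure is unique and coherent, and both Riemann-Roch theorems hold in $H$.
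\end{thm}

The existence of push-forward maps under blow-up excision is due to Tang \cite{T2}. We give a short proof for oriented theories, since we need it for arbitrary diagrams and with products given only in the derived category. The passage to $\sH$ in Theorem \ref{thmA} cannot be avoided: Proposition \ref{counter} exhibits an oriented theory on smooth complex varieties with no Gysin structure.

We do not treat non-projective morphisms or negative $K$-groups. We also leave open whether $\ep f_!=f_!\ep$ can fail when neither (a) nor (b) holds.

The definitions are collected in \S\ref{sect2}, and Chern classes are constructed in \S\ref{sect3}. Push-forward maps are built in three stages in \S\S\ref{sect4}--\ref{sect6}. The Riemann-Roch theorems occupy \S\S\ref{sect7}--\ref{sect8}. Theorems \ref{thmB} and \ref{thmC} are proved in \S\ref{sect9}, and \S\ref{sect10} contains an application and the counterexample.

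\subsection{Notation and conventions}
Products of schemes are taken over $S$. We write $\bP(V)$ for the bundle of lines in $V$, $V(1)$ for $V\otimes\cO(1)$, and $\one$ for the trivial line bundle. $K$-theory is that of perfect complexes \cite{TT}. Twists, shifts and evident pull-backs are often omitted.

All sites carry the Zariski topology, and equivalences of sheaves are tested on stalks. An object $G$ of the unbounded derived category $D(\cS)$ is regarded as the presheaf $X\mapsto G(X):=R\varGamma(X,G)$. Limits, colimits, Kan extensions and tensor products are derived. Let $\cS'\subset\cS$ be a full subcategory stable under open subobjects. Restriction $D(\cS)\to D(\cS')$ preserves colimits and has a fully faithful left adjoint, the sheafified left Kan extension, which sends $\bZ[X]$ to $\bZ[X]$. We call the objects of its essential image {\it induced from $\cS'$}. For such an object $G$ and any $G'$ we have
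\begin{equation}\label{adj}
\Hom_{D(\cS)}(G,G')=\Hom_{D(\cS')}(G|_{\cS'},G'|_{\cS'}).
\end{equation}

\section{Cohomology with supports and Gysin structures}\label{sect2}
\begin{defn}[{\it Flags and pairs}]
Fix integers $0=r_0<r_1<\dots<r_m$. A {\it flag} is a chain $X_0\supset\dots\supset X_m$ in $\Sch$ in which $X_j\to X_{j-1}$ is a regular closed immersion of pure codimension $r_j-r_{j-1}$. Empty members are allowed. A morphism of flags is a morphism $g:X_0'\to X_0$ with $g^{-1}(X_j)=X_j'$ as schemes.

A flag is {\it basic} if $X_0$ is open in some $\bA^n_S$ and, for some $l$ with $r_l\le n$, the scheme $X_j$ is cut out by the first $r_j$ coordinates for $j\le l$ and is empty for $j>l$. A flag is {\it plain} if it is locally isomorphic to basic flags. A flag $(X,Y)$ with $m=1$ is a {\it pair} of codimension $r=r_1$.
\end{defn}

A morphism of pairs is a Tor-independent cartesian square. For a pair $i:Y\to X$ we always use the following notation. The normal bundle is $N$. The blow-up of $X$ along $Y$ is $\tX$, with exceptional divisor $D=\bP(N)$. The blow-up of $X\times\bP^1$ along $Y\times\infty$ is $M$, with exceptional divisor
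\[ \pi:E=\bP(N\oplus\one)\lra Y \]
and zero section $s:Y\to E$. The fiber of $M$ over $0$ is $X$. Its fiber over $\infty$ is the divisor $E+\tX$, and $E\cap\tX=D$. The immersion $\kappa:Y\times\bP^1\to M$ misses $\tX$, and there are morphisms of pairs
\[ (X,Y)\lra(M,Y\times\bP^1)\longleftarrow(E,Y). \]
See \cite[Chapter IV]{FL}. Restriction along these morphisms is written $w\mapsto w|_0$ and $w\mapsto w|_E$. All these constructions are functorial in the pair.

\begin{defn}[{\it Cohomology with supports}]
Let $h$ be a bigraded cohomological functor on $D(\cC)$. Put $h(X,X')=h(\bZ[X]/\bZ[X'])$ for a subscheme $X'\subset X$ in $\cC$, and $h_Z(X)=h(X,X\ssm Z)$. We call $h$ a {\it cohomology with supports} if it is equipped with
\begin{itemize}
\item natural products $h_Z(X)\times h_{Z'}(X)\to h_{Z\cap Z'}(X)$, which are unital, associative and graded commutative;
\item natural classes $c_n(V)\in h^{2n,n}(X)$ for vector bundles, with $c_0=1$, which vanish above the rank, satisfy the Whitney formula, and have $c_1$ additive on line bundles.
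\end{itemize}
The {\it blow-up formula} for a pair is the bijectivity of $h(X,Y)\to h(\tX,D)$.
\end{defn}

For a scheme $T$ over $X$, we write $h_Z(T)$ for the cohomology with supports in the inverse image of $Z$. The projective bundle formula is always meant to include such supports. For $H$ this follows from axiom (2) by the five lemma.

\begin{defn}[{\it Gysin structure}]\label{defG}
A {\it Gysin structure} on $h$ consists of homomorphisms $i_!:h_Z(Y)\to h_Z(X)$ of bidegree $(2r,r)$, for all pairs $i:Y\to X$ in $\cC$ of codimension $r$ and all closed $Z\subset Y$, such that:
\begin{enumerate}
\item[(G1)] $i_!1=c_1(\cO(Y))$ in $h(X)$ if $r=1$;
\item[(G2)] $i_!(i^*x\cdot y)=x\cdot i_!y$ for $x\in h_{Z'}(X)$ and $y\in h_Z(Y)$;
\item[(G3)] $(ik)_!=i_!k_!$;
\item[(G4)] $i_!$ commutes with pull-back along morphisms of pairs and with enlargement of supports.
\end{enumerate}
For an open and closed immersion we define $i_!$ by excision. Then (G2)--(G4) remain valid.
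\end{defn}

For a projective bundle $p:\bP(V)\to X$ with $\rk V=r$, we denote by $p_!$ the coefficient of $\xi^{r-1}$ in the projective bundle formula.

\begin{defn}\label{defcoh}
A Gysin structure on $H$ is {\it coherent} if, for each $r$, it comes from a morphism $\G(Y)\to\G_Y(X)$ in the derived category of sheaves on the site of all pairs of codimension $r$ in $\cC$, and $\pi_!s_!=\id$ holds in that derived category.
\end{defn}

We shall work with {\it diagrams}, that is, functors $X:I\to\cC$ from a small category. A vector bundle over $X$ is a family of vector bundles over the $X(a)$, compatible with pull-back. The complexes $\G(X(a))$ form a graded ring object $\G(X)$ of the derived category $D(I)$ of presheaves on $I$. For $A\in D(I)$ put
\[ H(X;A)=\bigoplus_{a,n}\Hom_{D(I)}\big(A,\G(n)(X)[a]\big). \]
We call $A$ the {\it parameter}. Relative groups and groups with supports are defined in the same way, and the product of classes with parameters $A$ and $B$ has parameter $A\otimes B$. For $A=\bZ$ we get the cohomology of the homotopy colimit of $X$, where Chern classes live.

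The projective bundle formula holds for diagrams and all parameters, because a morphism in $D(I)$ is invertible if it is so at each object. We suppress $A$ from the notation. By Yoneda's lemma, a construction on classes which is natural in the parameter is a morphism in $D(I)$.

Supports are a special case of parameters. Indeed, $H_Z(X;A)$ is the cohomology of the diagram $X\ssm Z\to X$, indexed by $I\times\{0\to1\}$, with parameter $A$ at $1$ and zero at $0$.

\section{Chern classes}\label{sect3}
We follow Grothendieck and Gillet. For ring spectra, Chern classes were obtained from the projective bundle formula by Annala and Iwasa \cite{AI1}, \cite{AI2}.

Let $V$ be a vector bundle of rank $r$ over a diagram $X$. Define $c_n(V)$ by $c_0=1$ and the relation $\sum_n c_n(V)\xi^{r-n}=0$ on $\bP(V)$. Since $\xi$ vanishes on $X\times0$ and on $X\times\infty$, we have
\begin{equation}\label{P1}
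0^*=\infty^*:H_Z(X\times\bP^1)\lra H_Z(X).
\end{equation}

\begin{lem}
The Whitney formula holds on every diagram. In particular, $H$ is a cohomology with supports.
\end{lem}
\begin{proof}
Given $0\to V'\to V\to V''\to0$, pull back to $X\times\bP^1$ and push out along the map $V'\to V'(1)$ defined by a section of $\cO(1)$ vanishing at $\infty$. The resulting bundle restricts to $V$ at $0$ and to $V'\oplus V''$ at $\infty$. Thus $c(V)=c(V'\oplus V'')$ by \eqref{P1}.

Passing to flag bundles, we are reduced to showing $c(V)=\prod(1+c_1(L_k))$ for a sum of line bundles $V=\bigoplus L_k$. On $\bP(V)$, the class $\xi+c_1(L_k)$ lifts to a class supported on the zero locus of $\cO(-1)\to L_k$. These loci have empty intersection, so $\prod(\xi+c_1(L_k))=0$.
\end{proof}

Consider $\pi:\bP(V\oplus\one)\to X$, with zero section $s$, and put
\[ \theta=\theta_V:=c_r(V(1))=\sum_n c_n(V)\xi^{r-n}. \]
By the projective bundle formula, restriction to $\bP(V)$ is surjective and
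\begin{equation}\label{thom}
H\big(\bP(V\oplus\one),\bP(V)\big)=\theta\cdot\pi^*H(X)\ \subset\ H(\bP(V\oplus\one)).
\end{equation}
We have $\xi\theta=0$ and $s^*\xi=0$, and hence
\begin{equation}\label{theta}
\pi_!(\theta\cdot x)=s^*x\qquad\text{for all }x\in H(\bP(V\oplus\one)).
\end{equation}

Let $\cK$ be the presheaf of $K$-theory spaces. There is a map $\bZ\times\BGL\to\cK$ which on $\{d\}\times\BGL_n$ classifies $[V]-n+d$, with $V$ the universal bundle. On stalks it is Quillen's plus construction, so it is a homology equivalence. Therefore
\begin{equation}\label{ZK}
\bZ[\cK^m]\cong\bigoplus_{\bZ^m}\ \varinjlim_n\ \bZ[(\BGL_n)^m].
\end{equation}
Since $\BGL_n$ is a simplicial plain scheme, $\bZ[\cK^m]$ is induced from $\Pl$.

\begin{prop}\label{univ}
We have $H(\cK^m)=\prod_{\bZ^m}\varprojlim_nH((\BGL_n)^m)$.
\end{prop}
\begin{proof}
By \eqref{ZK} and the Milnor sequence, it suffices to show that the transition maps are surjective. We treat one factor at a time, carrying the others along. A class $x$ on $\BGL_n$ can be evaluated on any bundle of rank $n$ over a diagram. For $V$ of rank $n+1$, put
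\[ x'(V):=p_!\big(c_n(Q)\cdot x(Q)\big), \]
where $Q=V/\cO(-1)$ on $p:\bP(V)\to X$. If $V=W\oplus\one$, then $c_n(Q)=\theta_W$ and $s^*Q=W$. So $x'(W\oplus\one)=x(W)$ by \eqref{theta}.
\end{proof}

For $n\ge1$, the $n$-th Chern classes of the universal bundles thus define a unique class $c_n$ on $\cK$. It vanishes at the base point, so it is a morphism $\widetilde\bZ[\cK]\to\G(n)[2n]$ on reduced chains. Taking homotopy groups with supports gives Gillet's classes $c_n:K_j^Z(X)\to H_Z^{2n-j}(X,\G(n))$.

By Proposition \ref{univ} with $m=2$, the formula $c(\alpha+\beta)=c(\alpha)c(\beta)$ holds on $\cK^2$. By the same proposition and the splitting principle, so does the universal formula for $c(\alpha\beta)$. Let $\nu_n$ be the $n$-th Newton polynomial in the Chern classes. It follows that $\ch=\rk+\sum_{n\ge1}\nu_n/n!$ is additive and multiplicative, with supports.

\section{Push-forward for plain pairs}\label{sect4}
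Let $B_r=\bP(\cO(-1)\oplus\one)\to\bP^{r-1}$ be the blow-up of $\bP^r$ at a point. Let $\eta$ and $\zeta$ be the pull-backs of the hyperplane classes of $\bP^r$ and $\bP^{r-1}$. Then $\eta$ is the class of $\cO(1)$ for this $\bP^1$-bundle, it vanishes on the exceptional divisor, and $\eta^2=\eta\zeta$. The next lemma is elementary blow-up excision, cf.\ \cite[Lemma 3.3.5]{AI2}.

\begin{lem}\label{ebu}
An oriented theory satisfies the blow-up formula for plain pairs.
\end{lem}
\begin{proof}
The standard charts show that $\tX$ is plain. By Mayer-Vietoris and excision, the assertion is local on $X$ and depends only on a neighborhood of $Y$. Suppose that $X$ is open in $\bA^r\times\bA^n$ and $Y=X\cap(0\times\bA^n)$. Then $X\cap(\bA^r\times Y)$ is a neighborhood of $Y$ both in $X$ and in $\bP^r\times Y$. So we may take $X=\bP^r\times Y$. Now $H(X,Y)$ is free over $H(Y)$ on $\eta^{k+1}$, and $H(\tX,D)$ is free on $\eta\zeta^k=\eta^{k+1}$, for $0\le k<r$.
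\end{proof}

In the rest of this section we work in either of two situations:
\begin{enumerate}
\item[(A)] all pairs and flags are plain;
\item[(B)] $\cC$ is stable under blow-ups, $H$ satisfies the blow-up formula, and all pairs and flags lie in $\cC$.
\end{enumerate}
In (A), the standard charts show that the pairs and flags constructed below are again plain. So in both situations they satisfy the blow-up formula.

\begin{prop}\label{gys}
For a diagram of pairs $i:Y\to X$ of codimension $r$, there is a morphism $i_!:\G(Y)\to\G_Y(X)$ of bidegree $(2r,r)$ in $D(I)$. It is compatible with morphisms of diagrams and with change of $I$, and has the following properties.
\begin{enumerate}
\item[\rm(1)] {\rm(}Deformation{\rm)} For $w\in H_{Y\times\bP^1}(M)$ we have $w|_0=i_!\pi_!(w|_E)$ in $H_Y(X)$.
\item[\rm(2)] {\rm(}Projection formula{\rm)} $i_!(i^*x\cdot y)=x\cdot i_!y$.
\item[\rm(3)] {\rm(}Normalization{\rm)} If $Y$ is the zero scheme of a section of a bundle $V$ of rank $r$, then $i_!1=c_r(V)$ in $H(X)$.
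\item[\rm(4)] {\rm(}Transitivity{\rm)} For a diagram of flags $Z\xrightarrow{k}Y\xrightarrow{i}X$, we have $i_!k_!=(ik)_!:\G(Z)\to\G_Z(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1.} The blow-up squares of $(X\times\bP^1,Y\times\infty)$ and $(X\times\infty,Y\times\infty)$ give cartesian squares of complexes. They remain cartesian with supports over $Y$, since both blow-ups are isomorphisms over $X\ssm Y$. The fiber of the restriction from the first square to the second gives a distinguished triangle
\begin{equation}\label{tri}
\G_Y(X\times\bP^1,X\times\infty)\xrightarrow{u}\G_Y(M,\tX)\xrightarrow{v}\G(E,D)\xrightarrow{\partial}.
\end{equation}
We claim that $\partial=0$.

The $\bP^1$-bundle $B_2\to\bP^1$ has two disjoint sections. One is the exceptional curve $\sigma_\infty$, on which $\eta=0$. The other is $\sigma_0=\bP(\cO(-1))$, on which $\eta=\zeta$. Replace $(\bP^1,\infty)$ by $(B_2,\sigma_\infty)$ in the construction of \eqref{tri}. We get a triangle $(u',v',\partial')$, which restricts to \eqref{tri} on a fiber of $B_2$. Its third term is the relative cohomology of the projective completion of $N\boxtimes\cO(1)$ over $Y\times\bP^1$. By \eqref{thom}, every $z\in H(E,D)$ is therefore the restriction of a class $z'$ of this third term. Write
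\[ \partial'z'=\eta x+\eta\zeta y\qquad(x,y\in H_Y(X)). \]
Restricting $u'\partial'z'=0$ to $X\times\sigma_0$ gives $\zeta x=0$, so $x=0$. Restricting $\partial'z'$ to the fiber gives $\partial z=\eta x=0$. The parameter was arbitrary, so $\partial=0$.

\medskip
{\bf Step 2.} For $y\in H(Y)$, choose $\widetilde w\in H_Y(M,\tX)$ with $v(\widetilde w)=\theta\cdot\pi^*y$, and put
\[ i_!y:=\widetilde w|_0\in H_Y(X). \]
By \eqref{P1}, the image of $u$ restricts to zero on $X\times0$. So $i_!y$ does not depend on $\widetilde w$. It is consequently natural in the parameter, the diagram and $I$.

A class $w$ as in (1) defines a class in $H_Y(M,\tX)$, because $Y\times\bP^1$ misses $\tX$. Its image under $v$ is $\theta\cdot\pi^*\pi_!(w|_E)$ by \eqref{thom}. This proves (1). For (2), use $x\widetilde w$ to compute $i_!(i^*x\cdot y)$.

In (3), the section of $V$ induces a section of $V\otimes\cO(-E)$ over $M$ with zero scheme $Y\times\bP^1$. The top Chern class of this bundle vanishes off $Y\times\bP^1$, so it lifts to some $w\in H_{Y\times\bP^1}(M)$. The bundle restricts to $V$ on $X\times0$ and to $N(1)$ on $E$. Now apply (1).

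\medskip
{\bf Step 3.} For (4), let $M_X$ and $M_Y$ be the deformation spaces of $(X,Z)$ and $(Y,Z)$, with exceptional divisors $E_X$ and $E_Y$. There are morphisms of flags
\[ (X,Y,Z)\lra(M_X,M_Y,Z\times\bP^1)\longleftarrow(E_X,E_Y,Z). \]
Given $z\in H(Z)$, pull it back to $Z\times\bP^1$ and push it forward in two steps to a class $w\in H_{Z\times\bP^1}(M_X)$. Then $w|_0=i_!k_!z$. The subschemes $Z\subset E_Y$ and $E_Y\subset E_X$ are zero schemes of sections of $N_{Z/Y}(1)$ and $N_{Y/X}(1)$. By (2), (3) and the Whitney formula,
\[ w|_{E_X}=c_{\rm top}(N_{Z/Y}(1))\,c_{\rm top}(N_{Y/X}(1))\cdot\pi^*z=\theta_{N_{Z/X}}\cdot\pi^*z\quad\text{in }H(E_X). \]
Hence $w|_0=(ik)_!z$ by (1).
\end{proof}

\section{Push-forward for arbitrary regular immersions}\label{sect5}
Write $A\mapsto A^\flat$ for the left adjoint $D(\Pl)\to D(\Sch)$ of restriction. It is symmetric monoidal, because $\Pl$ is stable under finite products. Thus $\G^\flat:=(\G|_\Pl)^\flat$ is a graded ring object. We denote its cohomology by $H^\flat$. By \eqref{adj} and \eqref{ZK}, the Chern classes extend uniquely to morphisms $\widetilde\bZ[\cK]\to\G^\flat(n)[2n]$ on $\Sch$, and their universal identities persist. So $H^\flat$ is a cohomology with supports, equal to $H$ on $\Pl$. We do not claim the projective bundle formula for it.

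For $G\in D(\Sch)$, let $e_j^*G$ be the sheaf $(X_0,\dots,X_m)\mapsto G(X_j)$ on the site of flags. Its stalk at $x\in X_0$ is the stalk of $G$ on $X_j$ if $x\in X_j$, and is zero otherwise. In particular $e_j^*$ preserves colimits.

\begin{prop}\label{density}
Every finite tensor product of sheaves of the form $e_j^*A^\flat$, with $A\in D(\Pl)$, is induced from plain flags.
\end{prop}

The proof adapts to flags, and to the Zariski topology, the method of Bhatt-Lurie and Mathew for recognizing left Kan extensions from smooth algebras \cite[Appendix A]{EHKSY}.

\begin{proof}
{\bf Step 1.} Take a flag and a point $x\in X_0$, and let $k$ be the largest index with $x\in X_k$. Put $R=\cO_{X_0,x}$, with residue field $F$. Choose an affine neighborhood $\Spec\,\Lambda_0$ of the image of $x$ in $S$, and put
\[ \Lambda=\Lambda_0[t_1,\dots,t_{r_k}],\qquad I_j=(t_1,\dots,t_{r_j})\quad(j\le k). \]
Choose $\Lambda\to R$ such that $I_jR$ is the ideal of $X_j$ for every $j\le k$. Then $t_1,\dots,t_{r_k}$ is a regular sequence in $R$.

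A $\Lambda$-algebra of finite type in which this sequence is regular defines a flag, with ideals generated by $I_j$ for $j\le k$ and with empty members for $j>k$. So a sheaf $G$ on flags can be evaluated on such algebras, and by continuity on their filtered colimits. The value $G(R)$ is the stalk at $x$.

For a local $\Lambda$-algebra $B$ with residue field $F$, let $\Psi(B)$ be the polynomial $\Lambda$-algebra on the set $B$, localized at the kernel of the map to $F$. This is the comonad of the forgetful functor from local $\Lambda$-algebras with a local map to $F$ to sets over $F$. Its standard resolution $R_q=\Psi^{q+1}(R)$ has an extra degeneracy on underlying sets. Hence $R_\bullet\to R$ is a quasi-isomorphism.

Each $R_q\to R$ is a surjective local homomorphism, and each $R_q$ is a filtered colimit of local rings of plain flags. The $t$'s form a regular sequence in $R$ and in every $R_q$. Comparing Koszul complexes, we see that
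\begin{equation}\label{qis}
R_\bullet/I_jR_\bullet\lra R/I_jR\qquad\text{and}\qquad I_jR_\bullet\lra I_jR
\end{equation}
are quasi-isomorphisms for $j\le k$.

Call $G$ {\it good} if $|G(R_\bullet)|\to G(R)$ is an equivalence for all these choices. Good sheaves are stable under shifts and colimits. By the Eilenberg-Zilber theorem they are stable under tensor products. A morphism of good sheaves which is an equivalence on plain flags is an equivalence on every $R_q$, and hence on all stalks.

\medskip
{\bf Step 2.} We use the following observation. Let $L_\bullet\to L$ be a quasi-isomorphism from a simplicial abelian group to a constant one. Its fibers are contractible. So the inverse image of any subset $L'\subset L$ is weakly equivalent to $L'$.

Let $U\subset\bA^n_S$ be open. For $B=R$ or $R_q$, the value of $e_j^*\bZ[U]$ on $B$ is $\bZ[U(B/I_jB)]$ if $j\le k$, and zero otherwise. A point of $(B/I_jB)^n$ lies in $U$ if and only if its image in $F^n$ does. So $U(R_\bullet/I_jR_\bullet)$ is the inverse image of $U(R/I_jR)$. By \eqref{qis}, $e_j^*\bZ[U]$ is good. These $\bZ[U]$ generate $D(\Pl)$ under shifts and colimits. Hence every sheaf in the statement is good.

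Next let $\mathbf U$ be a basic flag in $\bA^n_S$, with index $l$ as in the definition. We show that $\bZ[\mathbf U]$ is good. If $l<k$, it vanishes on $R$ and on all $R_q$. Suppose $l\ge k$, and put
\[ L(B)=\prod_{j=1}^k(I_jB)^{r_j-r_{j-1}}\times B^{\,n-r_k}. \]
Then $\mathbf U(B)$ consists of those $b\in L(B)$ which are points of $U_0$ and for which $b_1,\dots,b_{r_j}$ generate $I_jB$ if $j\le k$, and the unit ideal if $k<j\le l$. By Nakayama's lemma these conditions depend only on the image of $b$ in $L(B)\otimes_BF$. Moreover $I_jR_q\otimes F\to I_jR\otimes F$ is bijective, both sides having the basis $t_1,\dots,t_{r_j}$. So $\mathbf U(R_\bullet)$ is the inverse image of $\mathbf U(R)$ under $L(R_\bullet)\to L(R)$. This map is a quasi-isomorphism by \eqref{qis}, and $\bZ[\mathbf U]$ is good.

It follows that every sheaf induced from plain flags is good. Let $G$ be as in the statement, and let $G'$ be induced from its restriction to plain flags. The counit $G'\to G$ is a morphism of good sheaves and an equivalence on plain flags. By Step 1 it is an equivalence.
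\end{proof}

\begin{cor}\label{flatG}
The push-forward for plain pairs extends uniquely to a morphism $i_!:\G^\flat(Y)\to\G^\flat_Y(X)$ of sheaves on all pairs of codimension $r$. These morphisms define a Gysin structure on $H^\flat$.
\end{cor}
\begin{proof}
Apply Proposition \ref{gys} to the diagram of all plain pairs. By Proposition \ref{density} and \eqref{adj}, the resulting morphism extends uniquely to one with source $e_1^*\G^\flat$. This gives $i_!$ and (G4). Properties (G2) and (G3) come from equalities of morphisms with sources $e_0^*\G^\flat\otimes e_1^*\G^\flat$ and $e_2^*\G^\flat$, respectively. These equalities hold on plain flags, and hence everywhere.

For (G1), choose a finite open covering of $X$ and equations of $Y$ on its members. They define a morphism from the \v Cech nerve of $(X,Y)$ to the simplicial plain pair $(\bA^1\times\Gm^\bullet,\,0\times\Gm^\bullet)$ of the scaling action. Pull back the identity of Proposition \ref{gys}\,(3) along this morphism.
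\end{proof}

\section{Push-forward for projective morphisms}\label{sect6}
\subsection{The cohomology $\sH$}
Let $T=\bZ[\bP^1]/\bZ[\infty]$. It is a direct summand of $\bZ[\bP^1]$, and $\xi\in H^\flat(T)$.

\begin{defn}
For $A\in D(\Sch)$ put
\[ \sH^{a,n}(A):=\varinjlim_q\ \Hom\big(A\otimes T^{\otimes q},\,\G^\flat(n+q)[a+2q]\big), \]
where the transition maps are exterior products with $\xi$ on the right.
\end{defn}

This is a cohomological functor. It receives a map from $H^\flat$, through which we define Chern classes.

\begin{prop}\label{stab}
$\sH$ is a cohomology with supports on $\Sch$, with a Gysin structure, and $H^\flat\to\sH$ preserves these structures. It satisfies the projective bundle formula. There is a map $\ep:\sH\to H$ on $\cC$ as in Theorem \ref{thmA}.
\end{prop}
\begin{proof}
{\bf Step 1.} Let $x\in H_Z^\flat(X\times\bP^1)$ vanish on $X\times\infty$. By (G1) and (G2), $x\xi=\infty_!\infty^*x=0$. On $X\times\bP^1\times\bP^1$ the diagonal $\Delta$ has class $\xi_1+\xi_2$, so
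\[ \pr_1^*x\cdot(\xi_1+\xi_2)=\Delta_!x=\pr_2^*x\cdot(\xi_1+\xi_2). \]
Therefore
\begin{equation}\label{swap}
\pr_1^*x\cdot\xi_2=\pr_2^*x\cdot\xi_1.
\end{equation}

For a finite set $J$, let $G_J\subset H_Z^\flat(X\times(\bP^1)^J)$ consist of the classes which vanish when any one coordinate is set equal to $\infty$. An injection $u:J\to J'$ defines $u_*:G_J\to G_{J'}$, by pulling back and multiplying by $\prod_{j\notin u(J)}\xi_j$. This is functorial, and $\sH_Z(X)=\varinjlim G_{\{1,\dots,q\}}$.

By \eqref{swap}, two injections which differ at a single element induce the same map. After enlarging the target, any two injections are joined by a chain of such changes. Hence the class of $u_*x$ in $\sH_Z(X)$ is independent of the injection $u:J\to\{1,\dots,q\}$.

It follows that the products $G_J\times G_{J'}\to G_{J\sqcup J'}$, with the appropriate supports, induce associative and graded commutative products on $\sH$. By (G2) and (G4), the maps $i_!$ act on the $G_J$ and commute with every $u_*$. So (G1)--(G4) pass to $\sH$.

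\medskip
{\bf Step 2.} We have $\sH(X\times\bP^1)=\sH(X)\oplus\varinjlim G_{\{0,\dots,q\}}$. Identify the second summand with $\sH(X)$ by renumbering. Multiplication by $\xi$, from the first summand to the second, is then induced by $j\mapsto j+1$. By Step 1 it is the identity. This is the projective bundle formula for $X\times\bP^1$.

Multiplication by a class of $H^\flat$ commutes with boundary maps. So Mayer-Vietoris and localization sequences give the formula, with supports, for all bundles of rank two. They also reduce the general case to $X\times\bP^n$.

Define $\tau_n:\sH(X\times\bP^n)\to\sH(X)$ inductively. Put $\tau_0=\id$. If $x$ pulls back to $x_0+\eta x_1$ on $X\times B_n$, with $x_0,x_1\in\sH(X\times\bP^{n-1})$, put $\tau_n(x)=\tau_{n-1}(x_1)$. This map is $\sH(X)$-linear and natural in $X$. Since $\eta^{k+1}=\eta\zeta^k$, we have $\tau_n(\xi^k)=\delta_{kn}$. In particular $1,\xi,\dots,\xi^n$ are linearly independent.

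By Proposition \ref{gys}\,(3) and (G4), the diagonal of $X\times\bP^n\times\bP^n$ has class $\Delta_!1=\sum_k\xi_1^k\xi_2^{n-k}$. Apply $\tau_n$ in the second variable to the equality $\pr_1^*x\cdot\Delta_!1=\pr_2^*x\cdot\Delta_!1$. We obtain
\[ x=\sum_{k=0}^n\xi^k\,\tau_n(x\xi^{n-k}), \]
which proves the formula.

\medskip
{\bf Step 3.} The counit $\G^\flat|_\cC\to\G$ respects products and Chern classes, by \eqref{adj}. If the colimit defining $\sH$ is formed with $\G$, its transition maps are bijective by axiom (2), and we recover $H$ with its products. This defines $\ep$. It is bijective on $\Pl$, where $\G^\flat=\G$.
\end{proof}

\subsection{Extension of a Gysin structure}
Let $h$ be a cohomology with supports on $\cC$ which has a Gysin structure and satisfies the projective bundle formula. The construction below is the usual one, cf.\ \cite[\S7]{AS}, \cite{ASh}. We include it because \cite{AS} uses a further axiom.

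\begin{lem}\label{formal}
Let $i:Y\to X$ be a pair of codimension $r$, and $p:P\to X$ a projective bundle.
\begin{enumerate}
\item[\rm(1)] If $Y$ is the zero scheme of a section of a bundle $V$ of rank $r$, then $i_!1=c_r(V)$ in $h(X)$.
\item[\rm(2)] For a section $\sigma$ of $p$, we have $p_!\sigma_!=\id$.
\item[\rm(3)] For the base changes $i':P_Y\to P$ and $p':P_Y\to Y$, we have $p_!i'_!=i_!p'_!$.
\item[\rm(4)] If $M\in\cC$, then $i^*i_!y=c_r(N)\,y$ for $y\in h(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The section gives a morphism of pairs $(X,Y)\to(\bP(V\oplus\one),X)$ which pulls $V(1)$ back to $V$. So it suffices to show $s_!1=\theta_V$. We may assume that $V$ has a complete flag of subbundles $V_k$. Then $s$ is the composite of the divisors $\bP(V_{k-1}\oplus\one)\subset\bP(V_k\oplus\one)$, and (G1)--(G3) give $s_!1=\prod_k(\xi+c_1(V_k/V_{k-1}))$.

(2) If $P=\bP(V)$ and $\sigma$ corresponds to $L\subset V$, then $\sigma_!1=c_{\rm top}((V/L)(1))$ by (1). This is monic in $\xi$ of degree $\rk V-1$. Apply (G2).

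(3) By (G2) and (G4), $i'_!(\xi^k\,p'^*y)=\xi^k\,p^*i_!y$.

(4) The class $\kappa^*\kappa_!\pr^*y\in h(Y\times\bP^1)$ has equal restrictions to $0$ and $\infty$. They are $i^*i_!y$ and $s^*s_!y=s^*(\theta\,\pi^*y)=c_r(N)y$.
\end{proof}

\begin{prop}\label{proj}
For a regular projective morphism $f=pi$ in $\cC$, the map $f_!:=p_!i_!:h_Z(Y)\to h_{f(Z)}(X)$ is independent of the factorization. It satisfies the projection formula and Tor-independent base change. If $f$, $g$ and $fg$ are regular projective, then $(fg)_!=f_!g_!$.
\end{prop}
\begin{proof}
Allow $P$ to be a fiber product of projective bundles over $X$, with $p_!$ the coefficient of the top monomial. By the Segre embedding this does not enlarge the class of morphisms. Lemma \ref{formal}\,(2), (3) extend to such $P$ by induction.

Given embeddings $i:Y\to P$ and $i':Y\to P'$, factor $(i,i')$ as $Y\to Y\times_XP'\to P\times_XP'$. The lemma shows that $(i,i')_!$ followed by push-forward to $P$ is $i_!$. By symmetry, $i$ and $i'$ both give the same $f_!$ as $(i,i')$. The projection formula and base change hold for $i$ and $p$ separately.

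Finally let $g:Z\to Y$, and choose embeddings $Y\to P$ and $Z\to P'$ over $X$. The immersion $Z\to Y\times_XP'$ is regular, because $g$ is a local complete intersection morphism. Compute $(fg)_!$ from $Z\to Y\times_XP'\to P\times_XP'$, and use (G3) and Lemma \ref{formal}\,(3).
\end{proof}

This proves Theorem \ref{thmA}\,(1), except for the blow-up formula, which is Proposition \ref{converse}.

\section{Riemann-Roch theorem without denominators}\label{sect7}
Let $V$ have rank $r\ge1$, and put $\lambda_{-1}V^\vee=\sum(-1)^k[\Lambda^kV^\vee]$. The universal formulas for Chern classes of sums and products give
\[ c_n(\alpha\cdot\lambda_{-1}V^\vee)=c_r(V)\,P_{n-r,r}(\alpha;V)\qquad(n\ge1); \]
see \cite{J} and \cite[\S8]{AS}. Here $P_{n-r,r}$ is a polynomial of weight $n-r$ in the Chern classes of $\alpha$ and $V$, whose coefficients are integer-valued polynomials in $\rk\,\alpha$. It is zero for $n<r$, and it vanishes at $\alpha=0$.

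More generally, let $\Phi\in\bZ[c_1,c_2,\dots]$ be homogeneous of positive weight. Substitution gives a polynomial $\Phi_r$ of the same kind with
\begin{equation}\label{Phi}
\Phi(\alpha\cdot\lambda_{-1}V^\vee)=c_r(V)\,\Phi_r(\alpha;V).
\end{equation}
Both $\Phi$ and $\Phi_r(-;V)$ are pointed maps on $\cK$. Their values on $K_j$ are defined by passing to homotopy groups.

\begin{thm}\label{local}
On the site of pairs $i:Y\to X$ of codimension $r$, the pointed maps $\Phi\circ i_*$ and $i_!\circ\Phi_r(-;N)$ from $\cK(Y)$ to $\G^\flat_Y(X)$ are homotopic. In particular,
\[ \Phi(i_*\alpha)=i_!\,\Phi_r(\alpha;N)\quad\text{in }\sH_Y(X)\qquad\text{for all }\alpha\in K_j(Y). \]
\end{thm}
\begin{proof}
{\bf Step 1.} Direct image of perfect complexes commutes with Tor-independent base change. So $i_*$ is a map of presheaves on pairs, from $\cK(Y)$ to the fiber of $\cK(X)\to\cK(X\ssm Y)$. The two maps in question are therefore morphisms out of the reduced chains of $\cK(Y)$. On stalks one sees that this source is $e_1^*\widetilde\bZ[\cK]$. By \eqref{ZK} and Proposition \ref{density}, it suffices to compare them on plain pairs. We may also forget base points, since reduced chains are a direct summand of all chains.

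Like any presheaf of spaces, $\cK(Y)$ is a homotopy colimit of representable ones. Thus we must prove the formula in $H_Y(X)$ for a diagram $(X,Y)$ of plain pairs and an element $\alpha\in\pi_0\varprojlim_a\cK(Y(a))$.

\medskip
{\bf Step 2.} Put
\[ w:=\Phi(\kappa_*\pr^*\alpha)\in H_{Y\times\bP^1}(M). \]
By base change, $w|_0=\Phi(i_*\alpha)$ and $w|_E=\Phi(s_*\alpha)$. The zero section of $E$ is the zero scheme of the canonical section of $N(1)$. The Koszul resolution and the projection formula are natural in the pair. They give $s_*\alpha=\pi^*\alpha\cdot\lambda_{-1}N(1)^\vee$ in the $K$-theory of the diagram $E$. By \eqref{Phi} and \eqref{theta},
\[ \pi_!(w|_E)=\pi_!\big(\theta\cdot\Phi_r(\pi^*\alpha;N(1))\big)=\Phi_r(\alpha;N). \]
Proposition \ref{gys}\,(1) finishes the proof.
\end{proof}

The case $\Phi=c_n$ is Theorem \ref{thmA}\,(3). Since $P_{0,r}=(-1)^{r-1}(r-1)!\,\rk$, we obtain in particular the following statement about the original theory.

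\begin{cor}
Let $\G(*)$ be any oriented theory, and let $X\in\cC$. Every regular closed immersion $i:Y\to X$ of codimension $r\ge1$ has a cycle class $\cl(Y):=\ep\,i_!1\in H^{2r}_Y(X,\G(r))$. It is compatible with Tor-independent pull-back, and $c_r(\cO_Y)=(-1)^{r-1}(r-1)!\,\cl(Y)$.
\end{cor}

\section{Grothendieck-Riemann-Roch theorem}\label{sect8}
\begin{proof}[Proof of Theorem \ref{thmA}\,{\rm(2)}]
By the projection formula and the multiplicativity of $\td$, it suffices to treat a regular closed immersion of positive codimension and a projective bundle.

For an immersion $i$ of codimension $r$, we use the identity of power series
\[ \ch(\lambda_{-1}V^\vee)=c_r(V)\,\td(V)^{-1}. \]
It shows that $(\nu_n)_r(\alpha;V)/n!$ is the part of weight $n-r$ of $\ch(\alpha)\td(V)^{-1}$. Theorem \ref{local} with $\Phi=\nu_n$ gives \eqref{GRR} in each weight $n\ge1$. In weight $0$ both sides vanish, since $i_*\alpha$ has rank zero.

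Let $p:\bP(V)\to X$ be a projective bundle with $\rk V=r$, and let $Z\subset X$ be closed. By the projective bundle and localization theorems of \cite{TT}, the group $K_j^{p^{-1}Z}(\bP(V))$ is generated by the classes $p^*\beta\cdot[\cO(-k)]$ with $\beta\in K_j^Z(X)$ and $0\le k<r$. The direct image of such a class is $\delta_{k0}\beta$. Since $\ch$ is additive and multiplicative, it remains to check that
\[ p_!\big(e^{-k\xi}\,\td(V(1))\big)=\delta_{k0}\qquad(0\le k<r). \]
This is an identity of power series in the Chern roots $a_1,\dots,a_r$ of $V$, cf.\ \cite[Chapter II, \S2]{FL}. Indeed, $p_!\phi(\xi)$ is the sum of the residues of $\phi(\xi)d\xi/\prod(\xi+a_l)$ at the points $-a_l$. With $z=e^{-\xi}$, the left side becomes the sum of the residues at the points $e^{a_l}$ of
\[ -\frac{z^{k-1}\,dz}{\prod_l(1-e^{-a_l}z)}. \]
This form is regular at infinity and has residue $-\delta_{k0}$ at zero. The residue theorem gives the identity.
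\end{proof}

\section{Comparison of push-forward maps and blow-up formula}\label{sect9}
In Lemma \ref{spec} and Proposition \ref{converse}, $h$ is a cohomology with supports on $\cC$ which has a Gysin structure and satisfies the projective bundle formula. Recall that the blow-up of a regular closed immersion is a local complete intersection morphism \cite[Expos\'e VII, 1.8]{SGA6}.

\begin{lem}\label{spec}
Let $\rho:A'\to A$ be a regular projective morphism in $\cC$, and let $A'\to\bP^1$ be a morphism. Suppose that the fiber over $0$ is a Cartier divisor which $\rho$ maps isomorphically onto $A$. Suppose that the fiber over $\infty$ is a sum $D_0+\dots+D_n$ of effective Cartier divisors with $D_1,\dots,D_n\in\cC$. If $w\in h_W(A')$ and $W\cap D_0=\emptyset$, then
\[ w|_0=\sum_{l=1}^n(\rho|_{D_l})_!(w|_{D_l})\quad\text{in }h_{\rho(W)}(A). \]
\end{lem}
\begin{proof}
By excision, $w\cdot c_1(\cO(D_0))=0$. Hence $w\cdot c_1(\cO_{\bP^1}(1))=\sum_{l\ge1}w\cdot c_1(\cO(D_l))$. Apply $\rho_!$, and use (G1), (G2) and transitivity.
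\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The map $\ep$ commutes with push-forward along projective bundles, because it preserves products and $\xi$. So we may assume that $f=i$ is a pair.

(a) Let $\gamma$ be the morphism of sheaves defining the Gysin structure. On the diagram of all plain pairs, apply Proposition \ref{gys}\,(1) to $w=\gamma(\pr^*y)\in H_{Y\times\bP^1}(M)$. By Definition \ref{defcoh} we have $\pi_!(w|_E)=y$. So $\gamma$ agrees with the morphism of Proposition \ref{gys} on plain pairs. The sheaf $e_1^*\G^\flat$ remains induced from plain pairs after restriction to pairs in $\cC$. By \eqref{adj}, the counit $\G^\flat\to\G$ therefore commutes with push-forward. Passing to the colimit gives $\ep i_!=i_!\ep$.

(b) The ideal of $Y$ is a quotient of a vector bundle $W$ over $X$. The ideal of $Y\times\infty$, twisted by $\cO_{\bP^1}(1)$, is then a quotient of $W^{\oplus2}\oplus\one$. So $M\to X$ is regular projective. For $y\in\sH_Z(Y)$, apply Lemma \ref{spec} to $w=\ep\,\kappa_!\pr^*y\in H_{Z\times\bP^1}(M)$, with $D_0=\tX$ and $D_1=E$. We get
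\[ \ep\,i_!y=w|_0=i_!\pi_!(\ep\,s_!y)=i_!\,\ep(\pi_!s_!y)=i_!\,\ep y.\qedhere \]
\end{proof}

\begin{rem}\label{remAS}
To recover \cite[Theorem 1.1]{AS}, take $S=X$ and note that a separated regular noetherian scheme has an ample family. The categories in \cite{AS} are not required to be full. However, the proof of (b) uses only smooth morphisms, regular closed immersions, their composites, and morphisms $T\to U$ with $U$ plain. Every $T$ which occurs has a regular closed immersion into a smooth $X$-scheme $T'$. Then $T\to U$ is the regular closed immersion $T\to T'\times_XU$ followed by a smooth morphism. So all these morphisms are available under the conditions of \cite[\S1.1]{AS}.
\end{rem}

\begin{prop}\label{converse}
If $\cC$ is stable under blow-ups, then $h$ satisfies the blow-up formula. This applies in particular to $\sH$ on $\Sch$.
\end{prop}
\begin{proof}
By Mayer-Vietoris we may assume that $X$ is affine and that $Y$ is cut out by a regular sequence of length $r\ge2$. Write $b:\tX\to X$, $\iota:D\to\tX$ and $q:D=Y\times\bP^{r-1}\to Y$. It suffices to prove the exactness of
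\[ 0\lra h(X)\lra h(\tX)\oplus h(Y)\xrightarrow{\iota^*-q^*}h(D)\lra0. \]

{\bf Step 1.} Put $P=X\times\bP^{r-1}$. The immersion $k:\tX\to P$ is the zero scheme of the section of $Q=\one^r/\cO(-1)$ given by the equations of $Y$. Hence $k_!1=\xi^{r-1}$ and $b_!1=1$. So $b_!b^*=\id$, and the sequence is exact on the left. By Lemma \ref{formal}\,(4), $\iota^*\iota_!$ is multiplication by $-\xi$. Since $h(D)=q^*h(Y)+\xi\,h(D)$, the sequence is exact on the right.

Now let $\iota^*x=q^*y$. We shall prove that $x=b^*b_!x$. This implies $y=i^*b_!x$, because $q^*$ is injective, and gives exactness in the middle.

Put $A=\tX\times\bP^{r-1}$, with projection $a:A\to\tX$, and $g=b\times\id:A\to P$. It is enough to show
\begin{equation}\label{claim}
g^*k_!x=a^*x\cdot g^*k_!1.
\end{equation}
Indeed, applying $a_!$ to \eqref{claim} gives $b^*b_!x=x\cdot b^*b_!1=x$.

\medskip
{\bf Step 2.} Let $\Delta\subset A$ be the graph of $\tX\to\bP^{r-1}$. The ideal of $g^{-1}(\tX)$ is the product of the ideals of $D\times\bP^{r-1}$ and $\Delta$. Locally it is $(e\sigma_1,\dots,e\sigma_{r-1})$, where $e$ is an equation of $D$ and $\sigma=(\sigma_1,\dots,\sigma_{r-1})$ cuts out $\Delta$. The sequence $(e,\sigma)$ is regular, since $\Delta$ is a section of the smooth morphism $a$.

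Let $A_1$ be the blow-up of $A\times\bP^1$ along $D\times\bP^{r-1}\times\infty$. The strict transform of $A\times\infty$ is a copy of $A$. Let $A'$ be the blow-up of $A_1$ along the subscheme $\Delta$ of this copy.

Let $t$ be a parameter at $\infty$. In the chart $t=et'$ of $A_1$, the second center has ideal $(t',\sigma)$, and $(t,e\sigma)=e\cdot(t',\sigma)$. The chart $e=te'$ misses the second center, and there $(t,e\sigma)=(t)$. Consequently the fiber of $A'$ over $\infty$ is $D_0+D_1+D_2$, where
\begin{itemize}
\item $D_0$ is the strict transform of $A\times\infty$;
\item $D_1$ is the inverse image of the first exceptional divisor, which is the blow-up of that divisor along a regularly embedded copy of $D$;
\item $D_2$ is the second exceptional divisor.
\end{itemize}
All these schemes lie in $\cC$, and $(t,e\sigma)$ generates the ideal of $D_1+D_2$.

Let now $M$, $E$, $\pi$, $\kappa$ refer to the pair $(P,\tX)$. By the universal property of blow-ups, $g\times\id$ lifts to $\phi:A'\to M$ with $\phi^{-1}(E)=D_1+D_2$. The inverse image of the other component of the fiber over $\infty$ is then $D_0$. So $D_0$ misses $\phi^{-1}(\tX\times\bP^1)$.

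Write $\rho_l:D_l\to A$ and $\phi_l:D_l\to E$ for the induced maps. The morphism $A'\to A$ is regular projective, since $A'$ is projective over the affine scheme $X$. For $z\in h(\tX)$, Lemma \ref{spec} applied to $\phi^*\kappa_!\pr^*z$ gives
\begin{equation}\label{twoterms}
g^*k_!z=\sum_{l=1,2}\rho_{l!}\big((\pi\phi_l)^*z\cdot\phi_l^*\theta\big).
\end{equation}

\medskip
{\bf Step 3.} We compare the two maps $\pi\phi_l$ and $a\rho_l$ from $D_l$ to $\tX$, using $k\pi\phi_l=g\rho_l$. For $l=2$ they are equal, because $\rho_2$ factors through $\Delta$, where $g=ka$. For $l=1$, the map $\rho_1$ factors through $D\times\bP^{r-1}$. So both maps factor through $D$, and they have the same composite with $q$. Since $\iota^*x=q^*y$, we get $(\pi\phi_l)^*x=\rho_l^*a^*x$ in both cases. Now \eqref{claim} follows from \eqref{twoterms} for $z=x$ and $z=1$, by the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
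A Gysin structure implies the blow-up formula by Proposition \ref{converse}. Conversely, assume the blow-up formula. Apply Proposition \ref{gys}, in situation (B), to the diagrams of all pairs and all flags in $\cC$. This gives a Gysin structure. It is coherent, since parts (2) and (3) of that proposition give $s_!y=\theta\cdot\pi^*y$ for every parameter.

Let $i_!'$ be another Gysin structure, and let $y\in H_Z(Y)$. Apply Proposition \ref{gys}\,(1), with supports, to $w=\kappa'_!\pr^*y$. By (G4) and Lemma \ref{formal}\,(2),
\[ i_!'y=w|_0=i_!\pi_!s'_!y=i_!y. \]
This proves uniqueness. The Riemann-Roch theorems follow from Theorem \ref{thmB}\,(a).
\end{proof}

\section{An application and a counterexample}\label{sect10}
The motivic complexes $\bZ(n)^{\rm mot}$ of Elmanto-Morrow \cite{EM} and Bouis are not homotopy invariant on singular schemes. They satisfy the projective bundle formula, and the blow-up formula for all regular closed immersions \cite{Bo}. The same two formulas hold for the syntomic complexes $\bZ_p(n)$ \cite[\S\S9.1, 9.4]{BL}. Theorem \ref{thmC} with $\cC=\Sch$ therefore gives:

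\begin{cor}
Let $f:Y\to X$ be a regular projective morphism of noetherian schemes of finite dimension, with arbitrary singularities. Then \eqref{GRR} holds on $K_j(Y)$ for all $j\ge0$, both in motivic and in syntomic cohomology. If $f$ is a closed immersion of positive codimension, the integral formula \eqref{RRwd} holds as well.
\end{cor}

Finally we show that $\sH$ cannot be replaced by $H$ in Theorem \ref{thmA}.

\begin{prop}\label{counter}
On the category of smooth separated $\bC$-schemes of finite type there is a homotopy invariant oriented theory which has no Gysin structure.
\end{prop}
\begin{proof}
Let $i:C\to\bP^2$ be a smooth cubic, regarded as an elliptic curve. The group law makes the free sheaf $\bQ[C]$ a sheaf of commutative rings. A rational map from a smooth variety to $C$ is a morphism. So on a connected smooth $X$, this sheaf is constant with value the group algebra $\bQ[C(X)]$.

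Let $\G_B(*)$ be the Betti theory with rational coefficients \cite[\S3.3]{AS}, and put $\G(n)=\G_B(n)\otimes_\bQ\bQ[C]$. Cohomology on a noetherian space commutes with direct sums. Thus for connected $X$
\[ H(X)=H_B(X)\otimes_\bQ\bQ[C(X)]. \]
Since $C$ contains no rational curve, $C(\bP(V))=C(X)=C(X\times\bA^1)$. Hence $\G(*)$ is an oriented theory and is homotopy invariant.

Suppose that it has a Gysin structure, and put $y=1\otimes[\id_C]\in H(C)$. Lemma \ref{formal}\,(4) gives
\[ i^*i_!y=c_1(N)\otimes[\id_C], \]
and $c_1(N)\ne0$ because $N$ has degree $9$. But every morphism $\bP^2\to C$ is constant, so the coefficient of $[\id_C]$ vanishes on the image of $i^*$. This is a contradiction.
\end{proof}

\begin{thebibliography}{EHKSY}
\bibitem[An]{An} Annala, T.: Base independent algebraic cobordism. arXiv:2012.08814
\bibitem[AHI]{AHI} Annala, T., Hoyois, M., Iwasa, R.: Algebraic cobordism and a Conner-Floyd isomorphism for algebraic $K$-theory. J. Amer. Math. Soc. {\bf 38} (2025)
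\bibitem[AI1]{AI1} Annala, T., Iwasa, R.: Cohomology of the moduli stack of algebraic vector bundles. arXiv:2104.09559
\bibitem[AI2]{AI2} Annala, T., Iwasa, R.: Motivic spectra and universality of $K$-theory. arXiv:2204.03434
\bibitem[ASh]{ASh} Annala, T., Shin, T.: Motivic Steenrod problem away from the characteristic. arXiv:2407.07194
\bibitem[AS]{AS} Asakura, M., Sato, K.: Chern class and Riemann-Roch theorem for cohomology theory without homotopy invariance (with an appendix by K. Hagihara). arXiv:1301.5829
\bibitem[BL]{BL} Bhatt, B., Lurie, J.: Absolute prismatic cohomology. arXiv:2201.06120
\bibitem[BHSV]{BHSV} Bodn\'ar, G., Hauser, H., Schicho, J., Villamayor, O.: Plain varieties. arXiv:0810.2379
\bibitem[Bo]{Bo} Bouis, T.: Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology. arXiv:2507.16501
\bibitem[De]{De} D\'eglise, F.: Orientation theory in arithmetic geometry. arXiv:1111.4203
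\bibitem[EHKSY]{EHKSY} Elmanto, E., Hoyois, M., Khan, A. A., Sosnilo, V., Yakerson, M.: Modules over algebraic cobordism. Forum Math. Pi {\bf 8} (2020)
\bibitem[EM]{EM} Elmanto, E., Morrow, M.: Motivic cohomology of equicharacteristic schemes. arXiv:2309.08463
\bibitem[FL]{FL} Fulton, W., Lang, S.: Riemann-Roch Algebra. Grundlehren Math. Wiss. 277, Springer, 1985
\bibitem[Gi]{Gi} Gillet, H.: Riemann-Roch theorems for higher algebraic $K$-theory. Adv. Math. {\bf 40}, 203--289 (1981)
\bibitem[J]{J} Jouanolou, J.-P.: Riemann-Roch sans d\'enominateurs. Invent. Math. {\bf 11}, 15--26 (1970)
\bibitem[N1]{N1} Navarro, A.: Riemann-Roch for homotopy invariant $K$-theory and Gysin morphisms. arXiv:1605.00980
\bibitem[N2]{N2} Navarro, A.: On the higher Riemann-Roch without denominators. arXiv:1901.09337
\bibitem[SGA6]{SGA6} Berthelot, P., Grothendieck, A., Illusie, L.: Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch. Lecture Notes in Math. 225, Springer, 1971
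\bibitem[T1]{T1} Tang, L.: Syntomic cycle classes and prismatic Poincar\'e duality. arXiv:2210.14279
\bibitem[T2]{T2} Tang, L.: The $\mathbf P^1$-motivic Gysin map. arXiv:2604.24888
\bibitem[TT]{TT} Thomason, R. W., Trobaugh, T.: Higher algebraic $K$-theory of schemes and of derived categories. In: The Grothendieck Festschrift III, pp.\ 247--435, Birkh\"auser, 1990
\bibitem[Zh]{Zh} Zhang, R.: Grothendieck's six-functor formalism for non-$\mathbb A^1$-invariant motivic theory. arXiv:2612.38029
\end{thebibliography}
\end{document}
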